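\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vt}{\vartheta}

\title{B\"ottcher coordinates by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Buff, Epstein and Koch decides, by means of vector fields, when a germ of $(\C^m,0)$ with an adapted superattracting fixed point is conjugate to its quasihomogeneous part. We give a short proof. It rests on one application of the maximum principle, which shows that pulling back vector fields is a contraction in a weighted supremum norm.
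\end{abstract}

\maketitle

\section*{Introduction}

In one complex variable, the leading term of a superattracting germ determines the germ up to conjugacy.

\begin{theorem*}[B\"ottcher \cite{bo}]
Let $f(z)=az^k+\OO(z^{k+1})$ be analytic near $0$, with $a\neq0$ and $k\geq2$. Then some analytic germ $\phi(z)=z+\OO(z^2)$ satisfies $\phi(f(z))=a\,\phi(z)^k$.
\end{theorem*}

In several variables the critical orbits create an obstruction, as Hubbard and Papadopol observed in \cite{hp}.

\begin{example}
The maps $(x^2+y^3,y^2)$ and $(x^2,y^2)$ both have critical set $\{xy=0\}$. The second preserves this set and the first does not, so they are not conjugate near $0$.
\end{example}

B\"ottcher coordinates have nevertheless been constructed for special classes of maps, for instance by Ushiki \cite{us} and, on domains which need not contain the fixed point, by Ueno \cite{ue}. Abate discusses the subject in \cite{ab}. Buff, Epstein and Koch \cite{bek} found the following criterion, whose terms are recalled in section \ref{setup}.

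\begin{theorem}[Local B\"ottcher coordinates, \cite{bek}]\label{local}
Let the analytic germ $F:(\C^m,0)\to(\C^m,0)$ have an adapted superattracting fixed point, with quasihomogeneous part $H$ of multidegree $(k_1,\ldots,k_p)$. These conditions are equivalent.
\begin{enumerate}
\item Some analytic germ $\Phi:(\C^m,0)\to(\C^m,0)$ satisfies $D_0\Phi=\id$ and $\Phi\circ F=H\circ\Phi$.
\item Some admissible $p$-tuple $(\xi_1,\ldots,\xi_p)$ satisfies $DF\cdot\xi_j=k_j\,\xi_j\circ F$ for all $j$.
\item Some admissible $p$-tuple $(\zeta_1,\ldots,\zeta_p)$ consists of vector fields tangent to the germ of the postcritical set of $F$.
\end{enumerate}
\end{theorem}

The purpose of this article is to give a simpler proof of theorem \ref{local}. The only earlier proof we know is the one in \cite{bek}, and we keep its starting point: under condition (3), a lemma of Arnol'd makes the vector fields
\[
\zeta_j^n=k_j^n\,(F^{\circ n})^*\zeta_j
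\]
analytic, and the difficulty is to show that they converge. In \cite{bek}, each tuple $(\zeta^n_1,\ldots,\zeta_p^n)$ is shown to be admissible and is linearized by a map $\Phi_n$. Dynamical Green functions of $F$ and $H$ are then constructed to control the domains and ranges of the $\Phi_n$. The families $(\Phi_n)$ and $(\Phi_n^{-1})$ are proved to be normal, and Cartan's lemma identifies their limits.

We replace all of these steps by the inequality
\[
N(\zeta_j^{n+2}-\zeta_j^{n+1})\leq\tfrac12\,N(\zeta_j^{n+1}-\zeta_j^{n})
\]
for an explicit norm $N$. The reason for it can be seen on $f(z)=z^k$: here $kf^*\eta(z)=\eta(z^k)/z^{k-1}$, so a bound $|\eta|\leq|z|^2$ improves to $|kf^*\eta|\leq|z|^{k+1}$. In higher dimensions $(DF)^{-1}$ has poles along a hypersurface, but to bound an analytic vector field on a polydisk it is enough to invert $DF$ on a torus, and the torus can be chosen to miss the poles.

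This way of bounding a quotient is classical in the theory of privileged polydisks (see \cite{do}). Contraction arguments for B\"ottcher's theorem in one variable are also known, such as Gamelin's (see \cite{ds}). Our contribution is the weighted estimate of section \ref{division} and its application to the $\zeta_j^n$. Section \ref{lifting} contains the lifting lemma, and section \ref{proof} the three implications. Only basic facts about finite maps and meromorphic functions \cite{gr} are taken for granted.

In section \ref{globalsection} we note that Green functions can be removed from the global theorem of \cite{bek} as well. Write $\B_a(F)$ for the immediate basin of an attracting fixed point $a$.

\begin{theorem}[Global B\"ottcher coordinates, \cite{bek}]\label{global}
Let $F$ be a proper analytic self-map of a complex manifold $\Omega$, with discrete fibers and a superattracting fixed point $a$. Let $\Phi:(\Omega,a)\to(T_a\Omega,0)$ be a local isomorphism which conjugates $F$ to a quasihomogeneous map $H$ and, near $a$, carries the postcritical set of $F|_{\B_a(F)}$ into that of $H$. Then $\Phi$ extends to an isomorphism $\B_a(F)\to\B_0(H)$ conjugating $F$ to $H$.
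\end{theorem}

Discreteness of the fibers is tacit in the arXiv version of \cite{bek}, where it enters through the lifting lemma. Example \ref{blowup} shows that it cannot be omitted.

\section{The Local Result}

\subsection{Set Up}\label{setup}

Fix a splitting $E=\C^m=E_1\oplus\cdots\oplus E_p$ and integers $k_1,\ldots,k_p\geq2$. Summands equal to $\{0\}$ play no role and are discarded. Our notation is as follows.
\begin{itemize}
\item $\pi_j:E\to E_j$ is the projection, $v_j=\pi_j(v)$ and $E_j^\top=\ker\pi_j$. For the maps $F$ and $\Phi$ we write $F_j=\pi_j\circ F$ and $\Phi_j=\pi_j\circ\Phi$.
\item Vector fields are analytic maps with values in $E$, and $\vt_j(v)=v_j$.
\item $DG\cdot\eta$ is the map $v\mapsto D_vG(\eta(v))$, and $G^*\zeta=(DG)^{-1}\cdot(\zeta\circ G)$.
\item For $r\in(\C^*)^p$, we set $\Lambda_r(v)=\sum r_jv_j$ and $r^k=(r_1^{k_1},\ldots,r_p^{k_p})$.
\end{itemize}
The three definitions below come from \cite{bek}.

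\begin{definition}
A map $H(v)=\sum H_j(v_j)$ is \emph{quasihomogeneous} of multidegree $(k_1,\ldots,k_p)$ if each $H_j:E_j\to E_j$ is a homogeneous polynomial map of degree $k_j$. A germ $F$ has an \emph{adapted superattracting fixed point} with \emph{quasihomogeneous part} $H$ if, for all $j$, we have $H_j^{-1}(0)=\{0\}$ and
\begin{equation}\label{adapted}
F_j(v)=H_j(v_j)+\OO\bigl(\|v\|\,\|v_j\|^{k_j}\bigr).
\end{equation}
\end{definition}

Fix such $F$ and $H$. Homogeneity and Euler's identity read
\begin{equation}\label{euler}
H\circ\Lambda_r=\Lambda_{r^k}\circ H\qquad\text{and}\qquad DH\cdot\vt_j=k_j\,\vt_j\circ H.
\end{equation}
Since $\|H_j(v_j)\|$ is comparable to $\|v_j\|^{k_j}$, the map $H:E\to E$ is proper. So it is finite and onto, and $\det DH\not\equiv0$. For the same reason there is a constant $M$ such that, near $0$,
\begin{equation}\label{size}
M^{-1}\|v_j\|^{k_j}\leq\|F_j(v)\|\leq M\|v_j\|^{k_j}.
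\end{equation}
Thus $F$ preserves each $E_j^\top$. Moreover $0$ is isolated in $F^{-1}(0)$, so $F$ has discrete fibers near $0$.

\begin{definition}
A $p$-tuple $(\xi_1,\ldots,\xi_p)$ of germs of vector fields at $0$ is \emph{admissible} if (a) the $\xi_j$ commute, (b) $\xi_j$ vanishes on $E_j^\top$, (c) $\xi_j$ has linear part $\vt_j$, and (d) $\xi_j$ is tangent to the subspace $E_j$.
\end{definition}

\begin{lemma}\label{admissible}
Conditions \textup{(a)}, \textup{(b)} and \textup{(c)} imply \textup{(d)}, as well as
\[
\pi_i\bigl(\xi_j(v)-\vt_j(v)\bigr)=\OO\bigl(\|v\|\,\|v_i\|\bigr)\qquad\text{for all }i,j.
\]
\end{lemma}

\begin{proof}
Let $v\in E_i^\top$ be small. The kernel of $D_v\xi_i$ contains $E_i^\top$ by (b), and equals it because $D_v\xi_i$ is close to $\pi_i$. By (a) and (b), $D_v\xi_i(\xi_j(v))=D_v\xi_j(\xi_i(v))=0$. So $\pi_i\circ\xi_j$ vanishes on $E_i^\top$. This gives (d), since $E_j\subseteq E_i^\top$ for $i\neq j$. It also gives the estimate, since $\pi_i\circ(\xi_j-\vt_j)$ vanishes on $E_i^\top$ and has derivative $\OO(\|v\|)$.
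\end{proof}

\begin{definition}\label{tangent}
A germ $\zeta$ is \emph{tangent to the germ of the postcritical set} of $F$ if $F$ and $\zeta$ are analytic on a neighborhood $U$ of $0$ such that $F:U\to F(U)\subseteq U$ is proper and, for every $n\geq1$, $\zeta$ is tangent to the critical value set of $F^{\circ n}|_U$.
\end{definition}

Tangency to an analytic hypersurface means tangency at its smooth points. By continuity, this amounts to tangency to every complex submanifold of dimension $m-1$ contained in it. We use this second formulation, which makes sense for any critical value set.

\subsection{Lifting Vector Fields}\label{lifting}

The next lemma goes back to Arnol'd \cite{ar}. The proof is the standard one, also given in \cite{bek}.

\begin{lemma}\label{lift}
Let $G:X\to Y$ be an analytic map with discrete fibers between manifolds of dimension $m$. If a vector field $\zeta$ on $Y$ is tangent to the critical value set of $G$, then $G^*\zeta$ is analytic on $X$.
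\end{lemma}

\begin{proof}
The field $G^*\zeta$ is meromorphic, and its polar set is a union of components of the critical hypersurface $\mathcal C$. So it suffices to prove analyticity near a dense set of points of $\mathcal C$.

The fibers being discrete, the points where $\mathcal C$ is smooth and $G|_{\mathcal C}$ is an immersion are dense in $\mathcal C$. Near such a point, $G$ maps $\mathcal C$ isomorphically onto $\{y_m=0\}$, for suitable local coordinates $y$ on $Y$. The functions $x_l=y_l\circ G$ for $l<m$, together with a reduced equation $x_m$ of $\mathcal C$, are local coordinates on $X$. Write $y_m\circ G=x_m^du$ with $u|_{\mathcal C}\not\equiv0$. After moving the point slightly along $\mathcal C$ and replacing $x_m$ by $x_mu^{1/d}$, we have $G(x)=(x_1,\ldots,x_{m-1},x_m^d)$. Tangency says that $\zeta=(b_1,\ldots,b_{m-1},y_mb_m)$ with the $b_l$ analytic. Hence
\[
G^*\zeta=\Bigl(b_1\circ G,\ldots,b_{m-1}\circ G,\ \frac{x_m}{d}\,b_m\circ G\Bigr).\qedhere
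\]
\end{proof}

\subsection{Dividing by the Derivative}\label{division}

Choose a basis of each $E_j$, and let $z_1,\ldots,z_m$ be the resulting coordinates on $E$. We may assume that
\[
\det DH\ \text{ has no zero on the torus }\ \T=\{|z_1|=\cdots=|z_m|=1\}.
\]
Indeed, let $\alpha_1,\ldots,\alpha_m$ be rationally independent real numbers. On the torus $\{|z_l|=t^{\alpha_l}\}$, the moduli of distinct monomials are distinct powers of $t$. For large $t$, one term of the nonzero polynomial $\det DH$ therefore outweighs the sum of the others. Fix such a $t$ and divide $z_l$ by $t^{\alpha_l}$.

From now on $\|v\|=\max|z_l(v)|$, and $B$ is the polydisk $\{\|v\|<\rho\}$. For an analytic map $\eta:B\to E$, define two numbers in $[0,\infty]$ by
\[
N(\eta)=\sup\frac{\|\pi_i\eta(v)\|}{\|v\|\,\|v_i\|}
\qquad\text{and}\qquad
N'(\eta)=\sup\frac{\|\pi_i\eta(v)\|}{\|v\|\,\|v_i\|^{k_i}},
\]
the suprema being over all $i$ and all $v\in B$ with $v_i\neq0$.

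\begin{lemma}\label{key}
There is a constant $C$ such that, for all small $\rho$, we have $F(B)\subseteq B$ and every analytic $\eta:B\to E$ satisfies
\[
N'(\eta\circ F)\leq M^2\rho\,N(\eta)\qquad\text{and}\qquad N(\eta)\leq C\,N'(DF\cdot\eta).
\]
\end{lemma}

\begin{proof}
By \eqref{size}, $\|F(v)\|\leq M\rho\|v\|$ and $\|F_i(v)\|\leq M\|v_i\|^{k_i}$ on $B$. This gives the inclusion and the first inequality.

For $r\in(0,\rho)^p$, put $F^{[r]}=\Lambda_{r^k}^{-1}\circ F\circ\Lambda_r$. By \eqref{adapted}, $F^{[r]}-H=\OO(\rho)$ on $\{\|u\|\leq2\}$, uniformly in $r$. By Cauchy's estimate, $DF^{[r]}-DH=\OO(\rho)$ on $\T$. As $DH$ is invertible on the compact set $\T$, there is a constant $C$ such that, for all small $\rho$,
\begin{equation}\label{invert}
\|w\|\leq C\,\bigl\|D_uF^{[r]}(w)\bigr\|\qquad\text{for all } u\in\T,\ w\in E,\ r\in(0,\rho)^p.
\end{equation}

Now take $v\in B$ such that all the numbers $r_i=\|v_i\|$ are nonzero. Each point $x=\Lambda_r(u)$ with $u\in\T$ has $\|x_i\|=r_i$ and $\|x\|=\|v\|$. So \eqref{invert}, with $w=\Lambda_r^{-1}\eta(x)$, gives
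\[
\bigl\|\Lambda_r^{-1}\eta(x)\bigr\|\leq C\,\bigl\|\Lambda_{r^k}^{-1}(DF\cdot\eta)(x)\bigr\|\leq C\,N'(DF\cdot\eta)\,\|v\|.
\]
The torus $\Lambda_r(\T)$ is the distinguished boundary of a closed polydisk which lies in $B$ and contains $v$. By the maximum principle, the bound on $\Lambda_r^{-1}\eta$ holds at $v$ too:
\[
\|\pi_i\eta(v)\|\leq C\,N'(DF\cdot\eta)\,\|v\|\,\|v_i\|\qquad\text{for all }i.
\]
By continuity this holds throughout $B$.
\end{proof}

\subsection{Proof of theorem \ref{local}}\label{proof}

\emph{Condition \textup{(3)} implies condition \textup{(2)}.} Let $\rho$ be small. Then $F:B\to B$ has discrete fibers, and so do its iterates. By lemma \ref{lift}, the fields $\zeta_j^n=k_j^n(F^{\circ n})^*\zeta_j$ are all analytic on $B$. They satisfy
\begin{equation}\label{recursion}
DF\cdot\zeta_j^{n+1}=k_j\,\zeta_j^n\circ F.
\end{equation}
The differences $\delta^n=\zeta_j^{n+1}-\zeta_j^n$ obey the same relation. So, if $Ck_jM^2\rho\leq1/2$, lemma \ref{key} yields
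\[
N(\delta^{n+1})\leq C\,N'(DF\cdot\delta^{n+1})=Ck_j\,N'(\delta^n\circ F)\leq\tfrac12N(\delta^n).
\]

We check that $N(\delta^0)$ is finite. Lemma \ref{admissible} says that $N(\zeta_j-\vt_j)<\infty$. Put $R=F-H$. By \eqref{recursion} and \eqref{euler},
\[
DF\cdot(\zeta_j^1-\vt_j)=k_j\,(\zeta_j-\vt_j)\circ F+k_j\,\pi_j\circ R-DR\cdot\vt_j.
\]
Each term on the right has finite $N'$: the first by lemma \ref{key}, the second by \eqref{adapted}, and the third by \eqref{adapted} and Cauchy's estimate for $t\mapsto \pi_iR(v+tv_j)$ on the unit disk. By lemma \ref{key}, $N(\zeta_j^1-\vt_j)<\infty$. Hence $N(\delta^0)<\infty$.

It follows that $\zeta_j^n$ converges uniformly on $B$ to a field $\xi_j$ with $N(\xi_j-\vt_j)<\infty$. In particular $\xi_j$ has linear part $\vt_j$, and \eqref{recursion} gives $DF\cdot\xi_j=k_j\,\xi_j\circ F$.

Pullback respects Lie brackets, so $\zeta_1^n,\ldots,\zeta_p^n$ commute. If $v\in E_j^\top\cap B$, then $F^{\circ n}(v)\in E_j^\top$ is a zero of $\zeta_j$. The trajectory of $\zeta_j^n$ through $v$ thus stays in a fiber of $F^{\circ n}$, which is discrete, and so $\zeta_j^n(v)=0$. Both properties pass to the limit. By lemma \ref{admissible}, $(\xi_1,\ldots,\xi_p)$ is admissible.

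\medskip
\emph{Condition \textup{(2)} implies condition \textup{(1)}.} As in \cite{bek}, the conjugacy is Poincar\'e's linearization of $\xi=\sum\xi_j$; we obtain it from the continuous time version of Koenigs' formula. Let $f_t$ be the flow of $-\xi$. Since $\xi(v)=v+\OO(\|v\|^2)$, we have $\mathrm{Re}\langle\xi(v),v\rangle\geq\frac23\langle v,v\rangle$ on a small Euclidean ball. There $f_t$ is defined for all $t\geq0$ and, uniformly,
\[
f_t=\OO(e^{-2t/3}),\qquad
\frac{\partial}{\partial t}(e^tf_t)=e^t(f_t-\xi\circ f_t)=\OO(e^{-t/3}).
\]
So $e^tf_t$ converges uniformly as $t\to+\infty$ to an analytic map $\Phi$, with $\Phi(0)=0$ and $D_0\Phi=\id$. In particular $f_t=\OO(e^{-t})$.

Because $\xi_j$ commutes with $\xi$, we have $Df_t\cdot\xi_j=\xi_j\circ f_t=\pi_j\circ f_t+\OO(e^{-2t})$. Multiplying by $e^t$ and passing to the limit gives
\[
D\Phi\cdot\xi_j=\Phi_j.
\]
Thus $\Phi_j$ vanishes on $E_j^\top$, whence $\Phi_j(v)=v_j+\OO(\|v\|\,\|v_j\|)$. The map $g=\Phi_j\circ F$ therefore satisfies
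\[
g(v)=H_j(v_j)+\OO\bigl(\|v\|^{k_j+1}\bigr)
\quad\text{and}\quad
Dg\cdot\xi=\sum_ik_i\,(D\Phi_j\cdot\xi_i)\circ F=k_j\,g.
\]
Integrating the second relation along the flow and then using the first, we find
\[
g=e^{k_jt}\,g\circ f_t=H_j\circ\pi_j\circ(e^tf_t)+\OO(e^{-t}).
\]
Letting $t\to+\infty$, we get $\Phi_j\circ F=H_j\circ\Phi_j$ for all $j$.

\medskip
\emph{Condition \textup{(1)} implies condition \textup{(3)}.} The fields $\zeta_j=\Phi^*\vt_j=(D\Phi)^{-1}\cdot\Phi_j$ commute and have linear parts $\vt_j$. By lemma \ref{admissible}, they form an admissible tuple provided $\Phi_j$ vanishes on $E_j^\top$.

For small $v\in E_j^\top$, \eqref{size} gives $D_vF_j=0$. So $D_vF$ has rank at most $\dim E_j^\top$, and by conjugacy so does $D_{\Phi(v)}H=\bigoplus_iD_{\Phi_i(v)}H_i$. The map $\sum_{i\neq j}\Phi_i$ restricts to a local automorphism of $E_j^\top$, so for a dense set of such $v$ the blocks with $i\neq j$ are invertible. They use up the whole rank, which forces $D_{\Phi_j(v)}H_j=0$. Euler's identity then gives $H_j(\Phi_j(v))=0$, that is, $\Phi_j(v)=0$. By continuity, $\Phi_j$ vanishes on $E_j^\top$.

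It remains to choose $U$ in definition \ref{tangent}. The basin $\B$ of $0$ for $H$ is open and bounded, satisfies $H^{-1}(\B)=\B=H(\B)$, and is mapped into itself by $\Lambda_r$ for $r\in(0,1]^p$. Let $W=\varepsilon\B$ with $\varepsilon>0$ small. By \eqref{euler}, $H(W)\subseteq W$, and $W$ is the full preimage of $H^{\circ n}(W)$ under $H^{\circ n}$. Hence $H^{\circ n}:W\to H^{\circ n}(W)$ is proper, and its critical values are those of $H^{\circ n}:E\to E$ which lie in the open set $H^{\circ n}(W)$. The critical values of $H^{\circ n}:E\to E$ form a hypersurface which, by \eqref{euler}, is invariant under every $\Lambda_r$. So each $\vt_j$ is tangent to it, and $U=\Phi^{-1}(W)$ has the required properties. \qed

\section{The Global Result}\label{globalsection}

We prove theorem \ref{global}. The extension of $\Phi$ along a flow follows \cite{bek}; a connectedness argument takes the place of the Green functions.

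By the local conjugacy, $k_j\geq2$ and $H_j^{-1}(0)=\{0\}$ for all $j$. Put $X=\B_a(F)$. It is a component of $F^{-1}(X)$, so $F:X\to X$ is proper; we work with this restriction. Let $V=\Phi^{-1}(B)$ for a small polydisk $B$. Then $F(V)\subseteq V$, and the open sets $X_n=(F^{\circ n})^{-1}(V)$ increase to $X$.

The critical values of $F^{\circ n}:X_n\to V$ lie in countably many hypersurfaces of $V$ to which $\xi_j=\Phi^*\vt_j$ is tangent. By Baire's theorem, a connected complex submanifold of their union lies in one of them. So lemma \ref{lift} applies, and $k_j^n(F^{\circ n})^*\xi_j$ is analytic on $X_n$. Since $\xi_j=k_jF^*\xi_j$ on $V$, these fields fit together and extend $\xi_j$ to $X$.

Let $f_t$ be the flow of $-\sum\xi_j$. On $X_n$ it satisfies
\[
\Phi_j\circ F^{\circ n}\circ f_t=e^{-k_j^nt}\,\Phi_j\circ F^{\circ n}\qquad\text{for all }j.
\]
As $F^{\circ n}$ is proper, forward trajectories stay in compact sets, and $f_t$ is defined on $X$ for all $t\geq0$. Let $K\subset X$ be compact and connected with $a\in K$, and choose $n$ with $K\subset X_n$. Then $F^{\circ n}\circ f_t\to a$ uniformly on $K$. By properness, $f_t(K)$ eventually lies in any given neighborhood of the finite set $(F^{\circ n})^{-1}(a)$. Being connected and containing $a$, it eventually lies in $V$.

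The identity $\Phi=e^t\,\Phi\circ f_t$, valid on $V$, therefore extends $\Phi$ analytically to $X$. The extension is injective because $f_t$ and $\Phi|_V$ are. The identity principle gives $\Phi\circ F=H\circ\Phi$ on $X$, so $\Phi(X)\subseteq\B_0(H)$. If $L\subset\B_0(H)$ is compact and $H^{\circ n}(L)\subset B$, then $F^{\circ n}$ maps $\Phi^{-1}(L)$ into the compact set $(\Phi|_V)^{-1}(H^{\circ n}(L))$. Thus $\Phi:X\to\B_0(H)$ is proper. Its image is open and closed, so it is an isomorphism. \qed

\begin{example}\label{blowup}
Let $H(x,y)=(x^2,y^2-x^2)$. Its postcritical set $P=\{xy(x+y)=0\}$ contains its critical set. For small $\varepsilon\neq0$, the point $q=(\varepsilon,\varepsilon)$ lies outside $P$, while $H(q)\in P$. The set formed by $q$ and its iterated preimages is closed and discrete in $\B_0(H)$, and it avoids $P$. Blow up all its points to obtain a manifold $\Omega$. Then $H$ lifts to a proper map $F:\Omega\to\Omega$, which collapses the curve over $q$ to the point $H(q)$. Near $0$, neither the map nor its postcritical set has changed. But $\B_0(F)=\Omega$ contains compact curves, so it is not isomorphic to $\B_0(H)$.
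\end{example}

\section{A question for further study}

Abate asks in \cite[(OP7)]{ab} what remains of theorem \ref{local} when $p=1$ and $H$ is degenerate. Lemma \ref{key} holds in that situation as long as $\det DH\not\equiv0$, since its proof does not use the lower bound in \eqref{size}. Lemma \ref{lift}, however, needs discrete fibers. If $F$ collapses a hypersurface, which geometric condition on $\zeta$ makes all the fields $(F^{\circ n})^*\zeta$ analytic?

\begin{thebibliography}{BEK}

\bibitem[Ab]{ab} M. Abate, \emph{Open problems in local discrete holomorphic dynamics}, arXiv:1107.4876.

\bibitem[Ar]{ar} V. I. Arnol'd, \emph{Wave front evolution and equivariant Morse lemma}, Comm. Pure Appl. Math. \textbf{29} (1976), 557--582.

\bibitem[B]{bo} L. E. B\"ottcher, \emph{The principal laws of convergence of iterates and their application to analysis} (Russian), Izv. Kazan. Fiz.-Mat. Obshch. \textbf{14} (1904), 155--234.

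\bibitem[BEK]{bek} X. Buff, A. L. Epstein and S. Koch, \emph{B\"ottcher coordinates}, Indiana Univ. Math. J. \textbf{61} (2012), 1765--1799; arXiv:1104.2981. Our comparisons refer to the arXiv version.

\bibitem[DS]{ds} S. Domoradzki and M. Stawiska, \emph{Lucjan Emil B\"ottcher and his mathematical legacy}, arXiv:1207.2747.

\bibitem[Do]{do} A. Douady, \emph{Le th\'eor\`eme des voisinages privil\'egi\'es}, S\'eminaire Jean Leray, no.~4 (1964--1965), 33--47.

\bibitem[GR]{gr} H. Grauert and R. Remmert, \emph{Coherent analytic sheaves}, Springer, 1984.

\bibitem[HP]{hp} J. H. Hubbard and P. Papadopol, \emph{Superattractive fixed points in $\C^n$}, Indiana Univ. Math. J. \textbf{43} (1994), 321--365.

\bibitem[Ue]{ue} K. Ueno, \emph{B\"ottcher coordinates at superattracting fixed points of holomorphic skew products}, arXiv:1412.2202.

\bibitem[Us]{us} S. Ushiki, \emph{B\"ottcher's theorem and super-stable manifolds for multidimensional complex dynamical systems}, \url{https://www.math.kyoto-u.ac.jp/~ushiki/papers/boeta.pdf}.

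\end{thebibliography}

\end{document}
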